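\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Lo}{\mathcal{L}_{\omega_1\omega}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Groupoid representations and the isomorphism problem for abelian non-Archimedean groups}
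\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that topological isomorphism of abelian non-Archimedean Polish groups is a complete analytic equivalence relation.
In particular, abelian procountable groups are not classifiable by countable structures, which answers a question of Gao, Nies and Paolini.
Completeness holds already for abelian groups of exponent $p^8$, for any prime $p$, and also for torsion-free abelian groups.
The proof presents an arbitrary analytic equivalence relation by groupoids with length functions, and then linearizes the canonical representation of a groupoid by isomorphisms of structures.
Via the Joyal--Tierney theorem, it follows that infinitary bi-interpretability is complete analytic on structures whose automorphism groups are abelian of bounded exponent.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

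A Polish group is \emph{non-Archimedean} if its open subgroups form a neighborhood basis of the identity.
Up to topological isomorphism, these groups are the closed subgroups of the infinite symmetric group $S_\infty$, or equivalently the automorphism groups of countable structures.
Kechris, Nies and Tent \cite{KNT} proposed measuring the difficulty of classifying them by means of Borel reducibility.
They showed that for compact groups, and for locally compact groups, the problem is exactly as hard as isomorphism of countable graphs, and they asked about the general case.

An abelian non-Archimedean Polish group is the limit of a tower
\[
G/U_0 \longleftarrow G/U_1 \longleftarrow G/U_2 \longleftarrow \cdots
\]
of countable abelian groups, i.e., it is \emph{procountable}.
Such a tower is a countable structure, but it is not an invariant of $G$.
An isomorphism between two limits only interleaves the two towers, and may shift their levels by an arbitrary function $\mu : \N \to \N$.
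The question is how much complexity this freedom adds.

\subsection{The isomorphism problem}

Gao, Nies and Paolini \cite{GNP} proved that procountable groups in general are not classifiable by countable structures.
They asked whether the abelian ones are.
They also pointed out that a positive answer would determine the complexity exactly, since graph isomorphism is a lower bound by \cite{PS}.
We show that the answer is negative, and that the complexity is as large as possible.

\begin{theorem}[see Theorem~\ref{thm:bounded}]
\label{intro:bounded}
Let $p$ be a prime.
Topological isomorphism of abelian non-Archimedean Polish groups of exponent $p^8$ is a complete analytic equivalence relation.

More precisely, for every analytic equivalence relation $E$ on $2^\N$, there is a Borel family $(G_x)_{x \in 2^\N}$ of such groups for which
\[
x \mathrel{E} y
\iff G_x \cong G_y
\iff \text{there is a continuous injective homomorphism } G_x \to G_y.
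\]
\end{theorem}

Since $E_1$ is not Borel reducible to any orbit equivalence relation \cite{KL}, these groups cannot be classified by the orbits of any Polish group action, and in particular not by countable structures.

The bound on the exponent makes the algebra trivial at every level of the tower.
By Pr\"ufer's theorem, a countable abelian group of exponent dividing $p^8$ is determined by eight cardinals.
Thus all of the complexity in Theorem~\ref{intro:bounded} lies in the way the levels fit together.
The same construction also works at the opposite extreme:

\begin{theorem}[see Theorem~\ref{thm:tf}]
\label{intro:tf}
Every analytic equivalence relation has a Borel reduction to topological isomorphism which takes values in torsion-free abelian non-Archimedean Polish groups.
\end{theorem}

\subsection{Groupoids and interpretations}

Our construction has a parallel in Chen's account \cite{Chen} of the representation theorems of Joyal--Tierney \cite{JT} and Moerdijk \cite{Moe}.
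These give a correspondence between theories and groupoids, which runs in two directions.

In one direction, an abstract groupoid is realized by isomorphisms between structures.
In the simplest case, which is the Yoneda lemma, the structure attached to an object $v$ consists of the morphisms into $v$, sorted by their domains, and the operations are right multiplications \cite[\S11]{Chen}.
A map which commutes with the operations is determined by where it sends the identity of $v$, and so it comes from a morphism.

Similar structures appear in our proof, for groupoids $\cG_n$ whose objects are the binary strings of length $n$, and whose morphisms carry countably many lengths $\norm{\cdot}_j$.
They are chosen so that $x \mathrel{E} y$ iff there are morphisms $x|n \to y|n$ whose $j$th lengths are bounded in $n$, for each $j$.
We replace the structure attached to $v$ by a vector space, and the lengths by a filtration.
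Boundedness of lengths then becomes equicontinuity, and the bounds become the function $\mu$ above.
Finally, we encode the right multiplications by a single linear operator, and this operator by the position of a subgroup in a finite abelian $p$-group.
Table~\ref{tbl} summarizes these translations.

\begin{table}[htbp]
\centering
\begin{tabularx}{\textwidth}{XX}
\toprule
groupoids with lengths & filtered abelian groups \\
\midrule
object $v$ of $\cG_n$ & filtration $(V_k(v))_k$ of a finite ring $R_n$ \\
morphism $c : v \to w$ & multiplication by a power of $t \in R_n$ \\
commuting with right multiplications & commuting with $t$ \\
bounds on the lengths of $(c_n)_n$ & common modulus of continuity \\
bounded sequence $c_n : x|n \to y|n$ & isomorphism $G_x \cong G_y$ \\
\bottomrule
\end{tabularx}
\caption{The linearized canonical representation.}
\label{tbl}
\end{table}

In the other direction, the automorphism group of a countable structure determines it up to infinitary bi-interpretability.
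From this point of view, the terms of the tower above are sorts, and an interleaving of towers is a bi-interpretation.
We obtain:

\begin{theorem}[see Theorem~\ref{thm:biint}]
\label{intro:biint}
Let $p$ be a prime and $E$ an analytic equivalence relation on $2^\N$.
There is an \'etale structure $\cM \to 2^\N$, in a countable multi-sorted language of unary functions, such that each $\Aut(\cM_x)$ is abelian of exponent $p^8$, and
\[
x \mathrel{E} y \iff \cM_x, \cM_y \text{ are $\Sigma_1$ bi-interpretable} \iff \cM_x, \cM_y \text{ are $\Lo$ bi-interpretable}.
\]
\end{theorem}

\subsection{Connections to other work}

Ferenczi, Louveau and Rosendal \cite{FLR} proved that isomorphism of abelian Polish groups is complete analytic.
Their examples come from Banach spaces, and so are connected.
For non-Archimedean groups, \cite{GNP} reduced the relation $\ell_\infty$ to isomorphism of procountable groups.
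Recently Dai, Deng, Shi, Wu and Yang \cite{DDSWY} showed that isomorphism of procountable groups is complete analytic, thereby settling the problem from \cite{KNT}.
Theorem~\ref{intro:bounded} implies both of these completeness results, and its proof uses neither.
We are not aware of an earlier answer to the abelian question, with or without a bound on the exponent.

Several of our ingredients are adapted from the literature.
Treating the witnesses to an analytic relation as bounds which add along chains is the idea behind the normal form of Louveau and Rosendal \cite{LR}, on which \cite{FLR} is based.
Our Proposition~\ref{prop:lengths} is a groupoid version of it.
The encoding of an operator by four subspaces is classical \cite{Bre,GP}.
So is the use of divisibility by different primes to mark subspaces of a torsion-free group; see \cite{Fuchs}.
Section~\ref{sec:bounded} rests on the known phenomenon that pairs consisting of a finite abelian $p$-group and a subgroup encode complicated linear algebra once the exponent is large enough; see \cite{RS}.
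We prove directly what we need of each of these.
Apart from standard background, the only result used without proof is Theorem~\ref{thm:jt}, and it is needed only for Theorem~\ref{intro:biint}.

\section{Preliminaries on non-Archimedean groups}
\label{sec:prelim}

We write $2^n$ for the set of binary strings of length $n$, and $x|n \in 2^n$ for the restriction of $x \in 2^\N$.
Isomorphisms between topological groups are always topological.

An equivalence relation on a standard Borel space is \defn{complete analytic} if it is analytic and every analytic equivalence relation is Borel reducible to it.
It is enough to reduce the analytic equivalence relations on $2^\N$, since every standard Borel space embeds into $2^\N$ as a Borel set, off which we may extend a relation by equality.

The closed subgroups of $S_\infty$ form a standard Borel space under the Effros Borel structure, and isomorphism is an analytic relation on it \cite{KNT}.
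The abelian groups of a given finite exponent form a Borel subset, since the relevant laws can be checked on a dense sequence chosen in a Borel way.

\begin{definition}
\label{def:rprod}
Let $(A_n)_{n \in \N}$ be countable abelian groups.
A \defn{filtration} of this sequence consists of subgroups $A_n \supseteq U_{n,0} \supseteq U_{n,1} \supseteq \cdots$ such that $U_{n,k} = 0$ for $k > n$.
Its \defn{restricted product} is
\[
G := \Big\{ a \in \prod_n A_n \Bigm| \text{for each $k$, we have $a_n \in U_{n,k}$ for all but finitely many $n$} \Big\},
\]
with the group topology in which the subgroups $U_k := G \cap \prod_n U_{n,k}$ form a basis at $0$.
We put $D := \bigoplus_n A_n \subseteq G$ and $D_k := D \cap U_k$.
\end{definition}

If $G, G'$ are the restricted products of two filtrations of $(A_n)_n$, and $\phi : G \to G'$ is a homomorphism, its \defn{entries} $\phi_{n'n} : A_n \to A_{n'}$ are the composites $A_n \hookrightarrow G \to G' \to A_{n'}$.

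\begin{lemma}
\label{lem:rprod}
Let $G, G'$ be the restricted products of filtrations $(U_{n,k})$, $(U'_{n,k})$ of $(A_n)_n$.
\begin{enumerate}[label=(\alph*)]
\item
$G \cong \varprojlim_k D/D_k$.
Thus $G$ is an abelian non-Archimedean Polish group, and $D$ is dense in it.
\item
Let $\theta_n$ be automorphisms of $A_n$.
Suppose that for each $k$, there is $l$ such that for all $n$,
\[
\theta_n(U_{n,l}) \subseteq U'_{n,k} \quad\text{and}\quad \theta_n^{-1}(U'_{n,l}) \subseteq U_{n,k}.
\]
Then $G \cong G'$.
\item
If $\phi : G \to G'$ is a continuous homomorphism, then there is a strictly increasing $\mu : \N \to \N$ such that $\phi_{n'n}(U_{n,\mu(k)}) \subseteq U'_{n',k}$ for all $n, n', k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
Reducing coordinates gives a surjection $G \to \bigoplus_n A_n/U_{n,k} = D/D_k$ with kernel $U_k$, and $\bigcap_k U_k = 0$.
It remains to see that every compatible family $\xi^k \in D/D_k$ comes from $G$.
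For $k > n$, the $n$th coordinate of $\xi^k$ is an element $a_n \in A_n$ which does not depend on $k$.
By compatibility, $\xi^k = (a_n + U_{n,k})_n$ for every $k$.
Since each $\xi^k$ has finite support, $(a_n)_n \in G$.

(b)
The first inclusion shows that $\prod_n \theta_n$ maps $G$ into $G'$ and $U_l$ into $U'_k$.
The second shows the same for its inverse.

(c)
Choose $\mu(k)$ with $\phi(U_{\mu(k)}) \subseteq U'_k$, and note that $U_{n,\mu(k)} \subseteq U_{\mu(k)}$.
\end{proof}

\begin{lemma}
\label{lem:borel}
For each $x \in 2^\N$, let $(U_{n,k}(x))$ be a filtration of a fixed sequence $(A_n)_n$, such that $U_{n,k}(x)$ depends only on $n$, $k$ and $x|n$.
Let $G_x$ be its restricted product.
Then there is a Borel map taking $x$ to a closed subgroup of $S_\infty$ isomorphic to $G_x$.
\end{lemma}

\begin{proof}
For fixed $d \in D$ and $k$, the set of $x$ with $d \in D_k(x)$ is clopen.
So by listing least representatives of cosets, we get a bijection between $\N$ and $\bigsqcup_k D/D_k(x)$ which is Borel in $x$.
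The translation action of $G_x$ on this set is faithful, and its point stabilizers are the subgroups $U_k(x)$.
It thus embeds $G_x$ topologically into $S_\infty$, with closed image because $G_x$ is Polish.
The image meets a given open set iff some $d \in D$ acts by an element of that set, which is a Borel condition on $x$.
\end{proof}

\section{Groupoids with length functions}
\label{sec:lengths}

For the rest of the paper, fix an analytic equivalence relation $E$ on $2^\N$, and a closed set $C \subseteq 2^\N \times 2^\N \times \N^\N$ whose projection to the first two coordinates is $E$.

\begin{definition}
\label{def:gpd}
For $n \in \N$, let $\Omega_n$ be the finite set of all triples
\[
\big(z|n,\ z'|n,\ (\min(\alpha(i),n))_{i<n}\big) \qquad \text{for } (z,z',\alpha) \in C.
\]
We regard $e = (u,v,s) \in \Omega_n$ as an \defn{edge} from $u$ to $v$, in a graph on the vertex set $2^n$.
For $j \in \N$, its \defn{$j$th weight} is
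\[
w_j(e) := 1 + \sum_{i < \min(j,n)} s(i).
\]
Let $\partial : \Z^{\Omega_n} \to \Z^{2^n}$ be the homomorphism taking each edge $(u,v,s)$ to $v - u$.

The groupoid $\cG_n$ has object set $2^n$.
A \defn{morphism} $c : u \to v$ is an element $c \in \Z^{\Omega_n}$ with $\partial c = v - u$, and composition is addition.
The \defn{$j$th length} of $c$ is
\[
\norm{c}_j := \sum_{e \in \Omega_n} |c(e)|\, w_j(e).
\]
\end{definition}

Each $\norm{\cdot}_j$ is subadditive and invariant under $c \mapsto -c$, and its balls are finite.
Also $\norm{c}_j \le \norm{c}_{j+1}$.

\begin{proposition}
\label{prop:lengths}
For $x, y \in 2^\N$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $x \mathrel{E} y$.
\item There are morphisms $c_n : x|n \to y|n$, for all $n$, such that $\sup_n \norm{c_n}_j < \infty$ for each $j$.
\item There are morphisms $c_n : x|n \to y|n$, for all large $n$, such that $\limsup_n \norm{c_n}_j < \infty$ for each $j$.
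\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\implies$(ii):
Pick $\alpha$ with $(x,y,\alpha) \in C$, and let $c_n$ be the corresponding edge in $\Omega_n$.
Then $\norm{c_n}_j \le 1 + \sum_{i<j} \alpha(i)$.

(ii)$\implies$(iii) is trivial.

(iii)$\implies$(i):
Let $b_j := \limsup_n \norm{c_n}_j$.
Consider the edges in the support of $c_n$, ignoring their directions, and let $Y \subseteq 2^n$ be the connected component of $x|n$.
The coefficients of $\partial c_n = y|n - x|n$ on $Y$ sum to $0$, so $y|n \in Y$.
Thus for large $n$, there is a path $e_{n,1}, \dotsc, e_{n,L}$ from $x|n$ to $y|n$ in the support of $c_n$, with $L \le \norm{c_n}_0 \le b_0$.
By passing to an infinite set of $n$, we may assume that $L$, and the direction in which the $l$th edge is traversed, do not depend on $n$.

Let $e_{n,l}$ come from $(z_{n,l}, z'_{n,l}, \alpha_{n,l}) \in C$.
For fixed $i$ and large $n$,
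\[
\min(\alpha_{n,l}(i), n) < w_{i+1}(e_{n,l}) \le \norm{c_n}_{i+1} \le b_{i+1} < n,
\]
whence $\alpha_{n,l}(i) < b_{i+1}$.
So every coordinate of $\alpha_{n,l}$ is bounded in $n$.
Passing to a further subsequence, we may assume that $(z_{n,l}, z'_{n,l}, \alpha_{n,l})$ converges for each $l$.
The limit lies in $C$, so its first two coordinates are $E$-equivalent.
Endpoints which match along the $n$th path agree on their first $n$ bits, hence become equal in the limit.
Thus $x$ is joined to $y$ by a chain of $L$ pairs of $E$-equivalent points.
\end{proof}

\begin{remark}
In (ii), the same sequence $(c_n)_n$ has to be bounded in all of the lengths at once.
If we could choose a different sequence for each $j$, the condition would be Borel.
So in what follows, it is essential that a single map acts on the parts of the structure which measure the different lengths.
\end{remark}

\section{The linearized canonical structure}
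\label{sec:linear}

Fix a prime $p$.
We begin with the canonical structure of $\cG_n$ over an object $v$, namely the morphisms into $v$ sorted by their domains.
We take one copy of it for each $j < n$, and place all of the copies inside one abelian group.

\begin{definition}
\label{def:balls}
Let $H_n := \Z^{\Omega_n} \oplus \Z^{n \times 2^n}$.
We write $\ang{j,u}$, for $j < n$ and $u \in 2^n$, for the standard basis vectors of the second summand.
For $v \in 2^n$ and $k \le n$, the \defn{$k$th ball over $v$} is the finite set
\[
B_k(v) := \{ c + \ang{j,u} \mid j < k,\ \ c : u \to v,\ \ \norm{c}_j < k \} \subseteq H_n.
\]
These sets increase with $k$, starting from $B_0(v) = \emptyset$.
Taking $c$ to be the identity $0 : v \to v$ shows that $\ang{j,v} \in B_k(v)$ for $j < k$.

Put $F_n := \bigcup_{v \in 2^n} B_n(v)$.
Fix $q_n \ge 1$ and a homomorphism
\[
\pi_n : H_n \to \Z/q_n\Z \quad \text{which is injective on the finite set } F_n - F_n.
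\]
To obtain one, take a homomorphism $H_n \to \Z$ which is injective on this set, and reduce modulo a large number.
\end{definition}

We have passed to a cyclic group so that all translations are powers of a single one.
We next form a group algebra, twisted so that different values of $n$ cannot interact.

\begin{definition}
\label{def:ring}
Inductively choose monic irreducible polynomials $f_n \in \F_p[t]$, with $f_n \ne t$, such that the polynomials
\[
g_n := f_n(t^{q_n})
\]
are pairwise coprime.
This is possible because $f_n$ only has to be nonzero at $\beta^{q_n}$ for the finitely many roots $\beta$ of $g_0, \dotsc, g_{n-1}$.
Put
\[
R_n := \F_p[t]/(g_n).
\]
Since $g_n$ is a polynomial in $t^{q_n}$, this finite ring is graded by degree modulo $q_n$:
\[
R_n = \bigoplus_{h \in \Z/q_n\Z} R_{n,h}.
\]
The component $R_{n,0}$ is a field, and $t$ is a unit of degree $1$.
So every nonzero homogeneous element is a unit.
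The \defn{support} of $r \in R_n$ is the set of degrees in which it has a nonzero component.

For $v \in 2^n$ and $k \le n$, put
\[
V_k(v) := \bigoplus_{h \notin \pi_n(B_k(v))} R_{n,h}.
\]
These subspaces decrease with $k$, starting from $V_0(v) = R_n$.
\end{definition}

\begin{lemma}
\label{lem:linear}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item
An $\F_p[t]$-linear map $R_n \to R_{n'}$ is zero if $n \ne n'$, and is multiplication by an element of $R_n$ if $n = n'$.
\item
Let $v, w \in 2^n$ and $k, l \le n$, and let $h$ be in the support of $r \in R_n$.
Then
\[
r V_l(v) \subseteq V_k(w) \implies \pi_n(B_k(w)) - h \subseteq \pi_n(B_l(v)).
\]
The converse holds if $r$ is homogeneous.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
If $n \ne n'$, then the image is annihilated by the coprime polynomials $g_n$ and $g_{n'}$.
If $n = n'$, then the map is multiplication by the image of $1$.

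(b)
Suppose that $h' \in \pi_n(B_k(w))$ but $h' - h \notin \pi_n(B_l(v))$.
Take a nonzero $a \in R_{n,h'-h} \subseteq V_l(v)$.
The component of $ra$ in degree $h'$ is a product of two units, so $ra \notin V_k(w)$.

Conversely, if $r$ is homogeneous of degree $h$, then $rV_l(v)$ is the sum of the $R_{n,h'}$ with $h' - h \notin \pi_n(B_l(v))$.
The right-hand inclusion says that all such $h'$ lie outside $\pi_n(B_k(w))$.
\end{proof}

The next result is our form of the Yoneda lemma.
In part (b), we recover a morphism from a linear map by following the identities $\ang{j,w}$.
The map is not required to be invertible.

\begin{proposition}
\label{prop:yoneda}
Let $x, y \in 2^\N$.
\begin{enumerate}[label=(\alph*)]
\item
If $x \mathrel{E} y$, then there are $d_n \in \N$ and a strictly increasing $\mu : \N \to \N$ such that whenever $\mu(k) \le n$,
\[
t^{d_n} V_{\mu(k)}(x|n) \subseteq V_k(y|n)
\quad\text{and}\quad
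t^{-d_n} V_{\mu(k)}(y|n) \subseteq V_k(x|n).
\]
\item
Suppose that there are a strictly increasing $\mu : \N \to \N$ and nonzero elements $r_n \in R_n$, for $n \ge \mu(0)$, such that whenever $\mu(k) \le n$,
\[
r_n V_{\mu(k)}(x|n) \subseteq V_k(y|n).
\]
Then $x \mathrel{E} y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a)
Take $c_n : x|n \to y|n$ as in Proposition~\ref{prop:lengths}(ii).
Put $b_j := \sup_n \norm{c_n}_j$, which is nondecreasing in $j$, and $\mu(k) := k + b_k$.
Let $\mu(k) \le n$.
If $c + \ang{j,u} \in B_k(y|n)$, then $c - c_n : u \to x|n$ satisfies
\[
\norm{c - c_n}_j < k + b_j \le \mu(k).
\]
This, and the symmetric argument, give
\[
B_k(y|n) - c_n \subseteq B_{\mu(k)}(x|n)
\quad\text{and}\quad
B_k(x|n) + c_n \subseteq B_{\mu(k)}(y|n).
\]
Choose $d_n \in \N$ representing $\pi_n(c_n)$, and apply the converse in Lemma~\ref{lem:linear}(b) to $t^{d_n}$ and $t^{-d_n}$.

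(b)
Fix $n \ge \mu(2)$, and put $v := x|n$ and $w := y|n$.
Fix $h$ in the support of $r_n$.
Let $J$ be the set of $j$ with $\mu(j+1) \le n$, so that $0, 1 \in J$.

For $j \in J$, we have $\ang{j,w} \in B_{j+1}(w)$.
So by Lemma~\ref{lem:linear}(b), there is
\[
z_j = a_j + \ang{i_j,u_j} \in B_{\mu(j+1)}(v)
\quad\text{with}\quad
\pi_n(z_j) = \pi_n(\ang{j,w}) - h,
\]
where $a_j : u_j \to v$ and $\norm{a_j}_{i_j} < \mu(j+1)$.
The elements $z_j - z_0$ and $\ang{j,w} - \ang{0,w}$ of $F_n - F_n$ have the same image under $\pi_n$, hence are equal.
Comparing components in the two summands of $H_n$, we get
\[
a_j = a_0
\quad\text{and}\quad
\ang{i_j,u_j} - \ang{i_0,u_0} = \ang{j,w} - \ang{0,w}.
\]
A nonzero difference of two basis vectors determines both of them.
Since $J$ contains some $j \ne 0$, it follows that $\ang{i_j,u_j} = \ang{j,w}$ for all $j \in J$, including $j = 0$.

Thus $c_n := -a_0$ is a morphism $x|n \to y|n$, with $\norm{c_n}_j < \mu(j+1)$ whenever $\mu(j+1) \le n$.
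By Proposition~\ref{prop:lengths}(iii), $x \mathrel{E} y$.
\end{proof}

\section{Groups of bounded exponent}
\label{sec:bounded}

It remains to force group homomorphisms to commute with $t$.
We use four summands of different exponents, and a subgroup which links them.
One layer of this subgroup will record $t$, and the layer above it will record the filtration.

\begin{definition}
\label{def:An}
Let $\tilde g_n \in \Z[t]$ be the lift of $g_n$ with coefficients in $\{0, \dotsc, p-1\}$, and put
\[
\Lambda_n := (\Z/p^8\Z)[t]/(\tilde g_n).
\]
This is a free $\Z/p^8\Z$-module with $\Lambda_n/p\Lambda_n = R_n$; we write $a \mapsto \bar a$ for the quotient map.
The constant term of $\tilde g_n$ is prime to $p$, so $t$ is a unit in $\Lambda_n$.
Put
\[
A_n^i := \Lambda_n/p^{2i}\Lambda_n \quad (1 \le i \le 4),
\qquad
A_n := \bigoplus_{i=1}^4 A_n^i,
\qquad
X_n := \bigoplus_{i=1}^4 p^{i-1} A_n^i \subseteq A_n.
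\]
For $l < 2i$, we identify $p^l A_n^i / p^{l+1} A_n^i$ with $R_n$ via $p^l a \mapsto \bar a$.
This identifies both $X_n/pX_n$ and $pX_n/p^2X_n$ with $R_n^4$.
It also identifies $p^7 A_n = p^7 A_n^4$ with $R_n$.

Define a $\Lambda_n$-linear map $\lambda : \Lambda_n^2 \to X_n$ by
\[
\lambda(a,b) := \big(a,\ pb,\ p^2(a+b),\ p^3(a+tb)\big).
\]
For an $\F_p$-subspace $V \subseteq R_n$, put
\begin{align*}
U_n[V] &:= \{\lambda(a,b) \mid \bar a, \bar b \in V\} + p^2 X_n \subseteq X_n, \\
Z_n[V] &:= \{(a,\ b,\ a+b,\ a+tb) \mid a, b \in V\} \subseteq R_n^4.
\end{align*}
\end{definition}

\begin{lemma}
\label{lem:layers}
Let $V \subseteq R_n$ be a subspace.
\begin{enumerate}[label=(\alph*)]
\item The image of $U_n[V]$ in $X_n/pX_n$ is $Z_n[V]$.
\item $U_n[V] \cap pX_n = U_n[0]$, and the image of $U_n[0]$ in $pX_n/p^2X_n$ is $Z_n[R_n]$.
\item $t^d U_n[V] = U_n[t^d V]$ for all $d \in \Z$.
\end{enumerate}
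\end{lemma}

\begin{proof}
The image of $\lambda(a,b)$ in $X_n/pX_n$ is $(\bar a, \bar b, \bar a + \bar b, \bar a + t\bar b)$.
This gives (a), and shows that $\lambda(a,b) \in pX_n$ iff $\bar a = \bar b = 0$.
Since $U_n[0] = p\lambda(\Lambda_n^2) + p^2X_n$, we get (b).
Part (c) holds because $\lambda$ is $\Lambda_n$-linear and $t$ is a unit.
\end{proof}

\begin{lemma}
\label{lem:rigid}
Let $\phi : A_n \to A_{n'}$ be a group homomorphism with $\phi(U_n[0]) \subseteq U_{n'}[R_{n'}]$.
Then $\phi(X_n) \subseteq X_{n'}$, and there is an $\F_p[t]$-linear map $\psi : R_n \to R_{n'}$ such that:
\begin{enumerate}[label=(\alph*)]
\item the induced map $X_n/pX_n \to X_{n'}/pX_{n'}$ is $\psi$ in each of the four coordinates;
\item the restriction $p^7A_n \to p^7A_{n'}$ is $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi^{i'i} : A_n^i \to A_{n'}^{i'}$ be the components of $\phi$.
We first check that
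\begin{equation}
\label{eq:offdiag}
\phi^{i'i}(p^{i-1}A_n^i) \subseteq p^{i'} A_{n'}^{i'} \qquad \text{for } i' \ne i.
\end{equation}
If $i' < i$, this holds because $i - 1 \ge i'$.
If $i' > i$, note that $p^{i-1}A_n^i$ is annihilated by $p^{i+1}$.
Since $A_{n'}^{i'}$ is a free $\Z/p^{2i'}\Z$-module, the image therefore lies in $p^{2i'-i-1}A_{n'}^{i'}$, and $2i' - i - 1 \ge i'$.

Let $\psi_i : R_n \to R_{n'}$ be the reduction of $\phi^{ii}$ modulo $p$.
By \eqref{eq:offdiag}, $\phi(X_n) \subseteq X_{n'}$, and the induced maps
\[
X_n/pX_n \to X_{n'}/pX_{n'}
\quad\text{and}\quad
pX_n/p^2X_n \to pX_{n'}/p^2X_{n'}
\]
are both equal to $\psi_1 \oplus \psi_2 \oplus \psi_3 \oplus \psi_4$.
Since the first three summands are annihilated by $p^7$, the restriction of $\phi$ to $p^7A_n$ is $\psi_4$.

Now by Lemma~\ref{lem:layers}(b),
\[
\phi(U_n[0]) \subseteq U_{n'}[R_{n'}] \cap pX_{n'} = U_{n'}[0],
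\]
and so $\psi_1 \oplus \dotsb \oplus \psi_4$ maps $Z_n[R_n]$ into $Z_{n'}[R_{n'}]$.
Applying this to $(a,0,a,a)$ gives $\psi_1 = \psi_3 = \psi_4$.
Applying it to $(0,b,b,tb)$ gives $\psi_2 = \psi_3$ and $\psi_4(tb) = t\psi_2(b)$.
Thus the four maps are equal, and commute with $t$.
\end{proof}

\begin{definition}
\label{def:Gx}
For $x \in 2^\N$, let $G_x$ be the restricted product of $(A_n)_n$ with respect to the filtration
\[
U_{n,k}(x) := \begin{cases} U_n[V_k(x|n)] & \text{if } k \le n, \\ 0 & \text{if } k > n. \end{cases}
\]
\end{definition}

By Lemmas~\ref{lem:rprod}(a) and~\ref{lem:borel}, this is a Borel family of abelian non-Archimedean Polish groups.
Each has exponent $p^8$, since $A_0 \subseteq G_x \subseteq \prod_n A_n$.

\begin{theorem}
\label{thm:bounded}
For $x, y \in 2^\N$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $x \mathrel{E} y$.
\item $G_x \cong G_y$.
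\item There is a continuous injective homomorphism $G_x \to G_y$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\implies$(ii):
Take $d_n$ and $\mu$ from Proposition~\ref{prop:yoneda}(a), and let $\theta_n$ be multiplication by $t^{d_n}$ on $A_n$.
We claim that for all $n, k$,
\[
\theta_n(U_{n,\mu(k)}(x)) \subseteq U_{n,k}(y)
\quad\text{and}\quad
\theta_n^{-1}(U_{n,\mu(k)}(y)) \subseteq U_{n,k}(x).
\]
If $\mu(k) \le n$, this follows from Lemma~\ref{lem:layers}(c).
Otherwise, the left-hand sides are zero.
Now apply Lemma~\ref{lem:rprod}(b).

(ii)$\implies$(iii) is trivial.

(iii)$\implies$(i):
Let $\phi : G_x \to G_y$ be a continuous injective homomorphism, and take $\mu$ from Lemma~\ref{lem:rprod}(c).
Fix $n \ge \mu(0)$.
For every $n'$,
\[
\phi_{n'n}(U_n[0]) \subseteq \phi_{n'n}(U_{n,\mu(0)}(x)) \subseteq U_{n',0}(y) = U_{n'}[R_{n'}].
\]
So Lemma~\ref{lem:rigid} associates an $\F_p[t]$-linear map $R_n \to R_{n'}$ to each entry $\phi_{n'n}$.
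By Lemma~\ref{lem:linear}(a), this map is zero for $n' \ne n$, and is multiplication by some $r_n \in R_n$ for $n' = n$.

By Lemma~\ref{lem:rigid}(b), $\phi$ therefore maps $p^7A_n \cong R_n$ into itself, by multiplication by $r_n$.
Since $\phi$ is injective, $r_n \ne 0$.

Finally, let $\mu(k) \le n$.
Then $\phi_{nn}$ maps $U_n[V_{\mu(k)}(x|n)]$ into $U_n[V_k(y|n)]$.
Passing to $X_n/pX_n$, and using Lemmas~\ref{lem:layers}(a) and~\ref{lem:rigid}(a), we get
\[
r_n Z_n[V_{\mu(k)}(x|n)] \subseteq Z_n[V_k(y|n)].
\]
Taking first coordinates gives $r_n V_{\mu(k)}(x|n) \subseteq V_k(y|n)$.
By Proposition~\ref{prop:yoneda}(b), $x \mathrel{E} y$.
\end{proof}

Since $E$ was arbitrary, this proves Theorem~\ref{intro:bounded}.

\begin{remark}
\label{rmk:expp}
The exponent cannot be lowered to $p$.
A tower of surjections between $\F_p$-vector spaces splits, so an abelian non-Archimedean Polish group of exponent $p$ is a countable product of countable discrete vector spaces.
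After regrouping the factors, it is $(\bigoplus_\N \F_p)^\N$, or a countable discrete space, or the product of a countable discrete space with $\F_p^\N$.
Hence there are only countably many such groups up to isomorphism.
\end{remark}

\section{Torsion-free groups}
\label{sec:tf}

In a torsion-free group, the four subspaces which encode $t$ can be marked by divisibility instead.
In this section, we take $p = 2$.

\begin{definition}
Let $\tilde g_n \in \Z[t]$ be as in Definition~\ref{def:An}, and put
\[
O_n := \Z[t]/(\tilde g_n) \subseteq Q_n := \Q[t]/(\tilde g_n).
\]
Since $\tilde g_n$ is monic with constant term $1$, the ring $O_n$ is a free abelian group of finite rank, in which $t$ is a unit.
For a prime $\ell$, write $O_{n,\ell} := O_n \otimes \Z_{(\ell)} \subseteq Q_n$ for the localization at $\ell$.
Put
\[
(\ell_1, \ell_2, \ell_3, \ell_4) := (3, 5, 7, 11),
\qquad
(b_1, b_2, b_3, b_4) := \big((1,0),\ (0,1),\ (1,1),\ (1,t)\big),
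\]
and
\[
\tilde A_n := \sum_{i=1}^4 \Z[1/\ell_i]\, O_n\, b_i \subseteq Q_n^2.
\]
This is a countable $O_n$-module with $O_n^2 \subseteq \tilde A_n \subseteq (O_{n,2})^2$.
So reduction modulo $2$ gives a surjection $\tilde A_n \to R_n^2$.

For $x \in 2^\N$ and $k \le n$, let $\tilde U_{n,k}(x) \subseteq \tilde A_n$ be the preimage of $V_k(x|n)^2$.
For $k > n$, let it be $0$.
Let $\tilde G_x$ be the restricted product of $(\tilde A_n)_n$ with respect to this filtration.
\end{definition}

Again this is a Borel family of abelian non-Archimedean Polish groups.
Each $\tilde G_x \subseteq \prod_n \tilde A_n$ is torsion-free.

\begin{lemma}
\label{lem:tfrigid}
A group homomorphism $\phi : \tilde A_n \to \tilde A_{n'}$ is zero if $n \ne n'$, and is multiplication by an element of $O_{n,2}$ if $n = n'$.
\end{lemma}

\begin{proof}
We first show that $Q_n b_i$ is the $\Q$-span of $\bigcap_m \ell_i^m \tilde A_n$.
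This intersection contains $O_n b_i$.
Conversely, the map $a \mapsto \det(b_i, a)$ from $Q_n^2$ to $Q_n$ has kernel $Q_n b_i$, because one coordinate of $b_i$ is $1$.
It sends $\tilde A_n$ into $O_{n,\ell_i}$, where no nonzero element is divisible by all powers of $\ell_i$.
So it vanishes on the intersection.

It follows that the $\Q$-linear extension $Q_n^2 \to Q_{n'}^2$ of $\phi$ maps $Q_n b_i$ into $Q_{n'} b_i$ for each $i$.
By the cases $i = 1, 2, 3$, it has the form $\psi \oplus \psi$.
By the case $i = 4$, $\psi$ commutes with $t$.

If $n \ne n'$, then $\tilde g_n, \tilde g_{n'}$ are coprime in $\Q[t]$, since they are monic and coprime modulo $2$.
So $\psi = 0$.
If $n = n'$, then $\psi$ is multiplication by $\psi(1)$, which lies in $O_{n,2}$ because $(\psi(1),0) = \phi(1,0) \in \tilde A_n$.
\end{proof}

\begin{theorem}
\label{thm:tf}
For $x, y \in 2^\N$, we have $x \mathrel{E} y$ iff $\tilde G_x \cong \tilde G_y$.
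\end{theorem}

\begin{proof}
If $x \mathrel{E} y$, take $d_n$ and $\mu$ from Proposition~\ref{prop:yoneda}(a).
Multiplication by $t^{d_n}$ is an automorphism of $\tilde A_n$ which commutes with reduction modulo $2$.
So Lemma~\ref{lem:rprod}(b) applies, just as in Theorem~\ref{thm:bounded}.

Conversely, let $\phi : \tilde G_x \to \tilde G_y$ be an isomorphism.
By Lemma~\ref{lem:tfrigid}, the off-diagonal entries of $\phi$ and of $\phi^{-1}$ vanish.
Thus $\phi$ restricts to an automorphism of each $\tilde A_n$, which is multiplication by some $\tilde r_n \in O_{n,2}$.
The reduction $r_n \in R_n$ of $\tilde r_n$ is nonzero, since otherwise $(1,0)$ would not be in the image of this automorphism.
Take $\mu$ from Lemma~\ref{lem:rprod}(c).
Reducing modulo $2$ gives $r_n V_{\mu(k)}(x|n) \subseteq V_k(y|n)$ whenever $\mu(k) \le n$.
By Proposition~\ref{prop:yoneda}(b), $x \mathrel{E} y$.
\end{proof}

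\section{\'Etale structures and bi-interpretability}
\label{sec:interp}

We use the terminology of \cite{Chen}.
An \defn{\'etale structure} over a space is a family of structures whose sorts are \'etale spaces over it, with continuous functions and open relations.
A \defn{$\Sigma_1$ formula} is built from atomic formulas using finite conjunctions, countable disjunctions and $\exists$.
A $\Sigma_1$, respectively $\Lo$, interpretation may use definable quotients of countable disjoint unions of definable sets, with all formulas in the given class.

The following is the Joyal--Tierney theorem and its Borel analog \cite[\S\S8--10]{Chen}, over a one-point base space.
The equivalence of (i) and (iii) is due to Harrison-Trainor, Miller and Montalb\'an \cite{HMM}.

\begin{theorem}
\label{thm:jt}
Let $\cM, \cN$ be countable structures, in countable and possibly multi-sorted languages, in which the automorphism orbit of every finite tuple is $\Sigma_1$-definable.
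The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\Aut(\cM) \cong \Aut(\cN)$ as topological groups.
\item $\cM, \cN$ are $\Sigma_1$ bi-interpretable.
\item $\cM, \cN$ are $\Lo$ bi-interpretable.
\end{enumerate}
\end{theorem}

\begin{definition}
\label{def:Mx}
Let $p$ again be arbitrary, and let $D = \bigoplus_n A_n$ and $D_k(x)$ be associated with the filtration of Definition~\ref{def:Gx}.
The structure $\cM_x$ has sorts $D/D_k(x)$ for $k \in \N$.
Its functions are the projections $D/D_{k+1}(x) \to D/D_k(x)$, and the translation of each sort by each $d \in D$.
It has no constants, and its language does not depend on $x$.

For fixed $k$ and $d, d' \in D$, the condition $d - d' \in D_k(x)$ is clopen in $x$.
So the $k$th sorts together form the quotient of $2^\N \times D$ by an open fiberwise equivalence relation.
This makes $(\cM_x)_x$ into an \'etale structure $\cM \to 2^\N$.
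\end{definition}

\begin{theorem}
\label{thm:biint}
For each $x$, we have $\Aut(\cM_x) \cong G_x$, and the orbit of every finite tuple in $\cM_x$ is $\Sigma_1$-definable.
Consequently, $x \mathrel{E} y$ iff $\cM_x, \cM_y$ are $\Sigma_1$ bi-interpretable, iff they are $\Lo$ bi-interpretable.
\end{theorem}

\begin{proof}
A permutation of $D/D_k(x)$ which commutes with all translations is itself a translation.
Translations of the various sorts commute with the projections iff they form a compatible family.
So by Lemma~\ref{lem:rprod}(a), $\Aut(\cM_x) \cong \varprojlim_k D/D_k(x) \cong G_x$ as topological groups.

Consider a tuple $(d_i + D_{k_i}(x))_{i<m}$, and take $k \ge k_i$ for all $i$.
Since $G_x \to D/D_k(x)$ is onto, the orbit of this tuple consists of all $(a_i)_{i<m}$ such that
\[
\exists z \bigwedge_{i<m} \big(a_i = d_i + \rho_{k,k_i}(z)\big),
\]
where $z$ ranges over the $k$th sort and $\rho_{k,k_i}$ is the composite of the projections down to the $k_i$th sort.
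This is a $\Sigma_1$ formula.
The last claim now follows from Theorems~\ref{thm:bounded} and~\ref{thm:jt}.
\end{proof}

\begin{remark}
By Remark~\ref{rmk:expp} and Theorem~\ref{thm:bounded}, isomorphism of abelian non-Archimedean Polish groups has countably many classes in exponent $p$, and is complete analytic in exponent $p^8$.
We have not determined its complexity in the exponents $p^2, \dotsc, p^7$, and we do not claim that $8$ is optimal.
\end{remark}

\end{document}
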